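\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent{\sc Step #1.}\ }

\title{Uniqueness for quasilinear diffusion equations\\ under sharp regularity in the space variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $L^1$ contraction principle for weak solutions of $\partial_tu-\dv a(t,x,u,\nabla u)=f$, where $a$ is of $p$-Laplace type, measurable in $t$, has an arbitrary modulus of continuity in $u$, and is either $\frac12$-H\"older continuous or of class $W^{1,p}$ in $x$. For $p=2$ both conditions are optimal in every dimension $n\ge2$. Uniqueness fails for every H\"older exponent below $\frac12$. For the stationary problem it also fails for coefficients of class $W^{1,q}$ in $x$, with any $q<2$, and hence for coefficients of bounded variation.
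\end{abstract}

\noindent{\bf Key words.} Quasilinear equations, uniqueness, Kato inequality, doubling of variables, rough coefficients

\smallskip
\noindent{\bf AMS subject classifications.} Primary: 35A02, 35K59; Secondary: 35J62, 35R05

\section{Introduction}

In 1965 J.~Leray and J.-L.~Lions \cite{LL} (see also \cite{Li}) developed an existence theory for equations in divergence form whose coefficients are only continuous with respect to the unknown. The simplest examples are
\begin{align}
u-\dv\big(A(x,u)\nabla u\big)&=f\quad\text{in }\Omega,\label{ell}\\
\partial_tu-\dv\big(A(t,x,u)\nabla u\big)&=f\quad\text{in }(0,T)\times\Omega,\label{par}
\end{align}
where $\Omega\subset\R^n$ is bounded and open, $u=0$ on $\partial\Omega$, and $A$ is a bounded, uniformly elliptic Carath\'eodory matrix. These operators are not monotone, and uniqueness requires further assumptions.

Most of the known results restrict the modulus of continuity $\sigma$ of $A$ with respect to $u$. If the difference of the equations for two solutions $u,v$ is tested with $\min\{(u-v)^+/\eps,1\}$, the error is at most
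\[
C\,\frac{\sigma(\eps)^2}{\eps}\int_{\{0<u-v<\eps\}}|\nabla v|^2 .
\]
Thus uniqueness holds when $A$ is $\frac12$-H\"older continuous in $u$, with no regularity in $x$. This argument and its Osgood-type refinements are developed by Carrillo and Chipot \cite{CC}, Artola \cite{Ar}, and Chipot and Michaille \cite{CM}. We refer to \cite{BGM,CMP,Ot} for operators which are nonlinear in the gradient, and to \cite{AB} for a recent study of \eqref{par} with critical data.

When $\sigma$ is arbitrary, one can try to use regularity in $x$ instead. For the stationary equation without the term of order zero, Andr\'e and Chipot \cite{AC} proved uniqueness if $A$ is scalar and Lipschitz continuous in $x$. They also showed that it can fail if $A$ is Lipschitz continuous in neither variable.

Kruzhkov's doubling of variables \cite{Kr} was extended to second order equations by Carrillo \cite{Ca}. Carrillo and Wittbold \cite{CW} applied it to fields $a(u,\nabla u)$ which are independent of $x$ and satisfy a structure condition. Anisotropic matrices $A(u)$ are treated by Chen and Perthame \cite{CP}, and a dependence on $(t,x)$ by Chen and Karlsen \cite{CK}. The last two papers allow $A$ to degenerate, but \cite{CK} needs a square root of $A$ which is Lipschitz continuous in $x$.

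These works leave open how much regularity in $x$ is needed for \eqref{ell} and \eqref{par} when nothing is assumed on $\sigma$. In particular, they do not decide the cases of H\"older and of $BV$ coefficients.

\bigskip
Here we answer this question on both the H\"older and the Sobolev scale. Let $A$ be measurable in $t$ and uniformly continuous in $u$, and suppose that
\begin{equation}\label{two}
|A(t,x,s)-A(t,y,s)|\le C|x-y|^{1/2}
\qquad\text{or}\qquad
|\nabla_xA(t,x,s)|\le g(x),\quad g\in L^2(\Omega).
\end{equation}
We prove that any two weak solutions of \eqref{par} satisfy
\[
\int_\Omega\big(u(t)-v(t)\big)^+dx\le\int_\Omega\big(u(0)-v(0)\big)^+dx ,
\]
and that \eqref{ell} has at most one solution. This is a special case of Theorem~\ref{main}, which covers operators $\dv a(t,x,u,\nabla u)$ with $p$-growth, $1<p<\infty$, on arbitrary bounded open sets.

Neither exponent in \eqref{two} can be lowered (Theorems \ref{holder} and \ref{sobolev}). Together with the classical result recalled above, this gives the following classification for $n\ge2$. Consider the matrices which are $\beta$-H\"older continuous in $u$.
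\begin{itemize}
\item Uniqueness for \eqref{ell}, and likewise for \eqref{par}, holds for all such matrices which are $\alpha$-H\"older continuous in $x$ if and only if $\alpha\ge\frac12$ or $\beta\ge\frac12$.
\item Uniqueness for \eqref{ell} holds, on all domains, for all such matrices with $|\nabla_xA|\le g(x)\in L^q$ if and only if $q\ge2$ or $\beta\ge\frac12$.
\end{itemize}

The proof rests on the fact that $u(t,x)-v(t,y)$ satisfies two balance laws, with different fluxes, in the doubled space. One is the law used in the method of Kruzhkov and Carrillo. The other is coercive in all the $2n$ space variables. We renormalize both, and we add the second to the first with a weight equal to the \emph{square} of the oscillation of the coefficients between $x$ and $y$. The total dissipation then has the right sign, and only one derivative of the weight is needed. Uniform ellipticity has a comparable effect, with the same exponent $\frac12$, in the theory of viscosity solutions of Ishii and Lions \cite{IL}.

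At the critical regularity an error survives on the set $\{u=v\}$. We remove it by using off-centre kernels and choosing the best one at each point. The idea of optimizing the kernel after passing to the limit comes from the work of Bouchut \cite{Bo} and Ambrosio \cite{Am} on transport equations.

Sections 2 and 3 contain the tools, and Section 4 the contraction principle. In Section 5 we construct the H\"older counterexample, which is related to Whitney's function that is not constant on an arc of critical points \cite{Wh}.

Section 6 contains the counterexample with coefficients in $W^{1,q}\subset BV$. It uses a quasiconformal map between Cantor sets, of the kind introduced by Gehring and V\"ais\"al\"a \cite{GV}. In both examples a flux crosses a Cantor subset of $\{u=v\}$ in the direction forbidden by Kato's inequality. The matrices are symmetric but not scalar, and we do not know whether the thresholds are lower for scalar coefficients.

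\section{Weak solutions and chain rules}

Throughout the paper $\Omega\subset\R^n$ is a nonempty bounded open set, $\Omega_T:=(0,T)\times\Omega$, $1<p<\infty$ and $p':=p/(p-1)$. The ball of radius $R$ centred at the origin is $B_R$. We set
\[
\mathcal X:=L^p(0,T;W^{1,p}_0(\Omega))\cap C([0,T];L^1(\Omega)).
\]
Given $f\in L^1(\Omega_T)$, a \emph{weak solution} of
\begin{equation}\label{eq}
\partial_tu-\dv a(t,x,u,\nabla u)=f
\end{equation}
is a function $u\in\mathcal X$ which satisfies \eqref{eq} in the sense of distributions. We shall often use that $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$. For $\eps>0$ let
\[
H_\eps(s):=\min\{s^+/\eps,1\},\qquad \widehat H_\eps(s):=\int_0^sH_\eps(\tau)\,d\tau .
\]
We recall two standard forms of the chain rule.

\begin{lemma}\label{local}
Let $U\subset\R^m$ be bounded and open, and let $z\in L^p(0,T;W^{1,p}(U))$ satisfy $\partial_tz=\dv F+b$, with $F\in L^{p'}$ and $b\in L^1$. Let $\psi$ be bounded and compactly supported in $(0,T)\times U$, with $\partial_t\psi\in L^\infty$ and $\nabla\psi\in L^p$. Then
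\[
\int\Big\{-\widehat H_\eps(z)\,\partial_t\psi+H_\eps(z)\,(F\cdot\nabla\psi-b\psi)\Big\}
=-\frac1\eps\int_{\{0<z<\eps\}}\psi\,F\cdot\nabla z .
\]
\end{lemma}

\begin{proof}
Mollify the equation in all variables at scale $\tau$, multiply by $H_\eps(z_\tau)\psi$ and integrate by parts. As $\tau\to0$, this multiplier converges to $H_\eps(z)\psi$ boundedly in measure, and its gradient converges weakly in $L^p$. On the support of $\psi$ we have $F_\tau\to F$ in $L^{p'}$, and $b_\tau\to b$, $z_\tau\to z$ in $L^1$. Hence every term passes to the limit.
\end{proof}

\begin{lemma}\label{global}
Let $z=(z_1,\dots,z_l)\in\mathcal X^l$ take values in a closed convex set containing $0$. Let $\eta$ be a $C^1$ function whose gradient is bounded and Lipschitz continuous on this set and vanishes at $0$. Suppose that $\partial_tz_i-\dv F_i\le b_i$ in $\Omega_T$, with $F_i\in L^{p'}$ and $b_i\in L^1$, and that for each $i$ either equality holds or $\partial_i\eta\ge0$. Then, for every $t\in[0,T]$,
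\[
\int_\Omega\eta(z(t))-\int_\Omega\eta(z(0))+\sum_i\int_0^t\!\!\int_\Omega F_i\cdot\nabla[\partial_i\eta(z)]
\le\sum_i\int_0^t\!\!\int_\Omega b_i\,\partial_i\eta(z).
\]
\end{lemma}

\begin{proof}
The Steklov averages $z^\tau(t):=\tau^{-1}\int_t^{t+\tau}z$ satisfy the averaged inequalities for a.e.\ $t$, with nonnegative test functions in $W_0^{1,p}\cap L^\infty$. In the case of equality the sign is not needed. Since $\partial_i\eta(0)=0$, the function $\partial_i\eta(z^\tau(t))$ is admissible. We sum over $i$, integrate in time and let $\tau\to0$ as in the previous proof. The terms at the endpoints converge because $z\in C([0,T];L^1)$.
\end{proof}

\section{Two convergence results}

By a \emph{kernel} we mean a nonnegative $\omega\in C_c^\infty(B_1)$ with integral one, not necessarily even. We put $\omega_\delta(x):=\delta^{-n}\omega(x/\delta)$ and
\[
\Gamma_\omega:=\{\xi\in\R^n:\ \xi\cdot z<0\ \text{ for every }z\in\supp\omega\}.
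\]
Fix an open set $\Omega'\Subset\Omega$, and let $\delta$ be small. For a function $F$ on $\Omega_T$ we write $F^\delta(t,x,z):=F(t,x-\delta z)$. If $F\in L^m$ with $1\le m<\infty$, then $F^\delta\to F$ in $L^m(\Omega'_T\times B_1)$ as $\delta\to0$.

\begin{lemma}\label{weight}
Let $g\in L^p_{\rm loc}(\Omega)$, and let $k_j\in W^{1,p}_{\rm loc}(\Omega)$, $j\in\mathbb N$, satisfy $|\nabla k_j|\le g$. Given $c>0$, set
\[
D(x,y):=\min\Big\{c,\ \sup_j|k_j(x)-k_j(y)|\Big\}.
\]
Then $D\in W^{1,p}_{\rm loc}(\Omega\times\Omega)$. For $(x,z)\in\Omega'\times B_1$ let $D_\delta$, $P_\delta$, $P'_\delta$ be the values at $y=x-\delta z$ of
\[
D(x,y),\qquad\delta^n\nabla_x\big[D(x,y)\omega_\delta(x-y)\big],\qquad\delta^n\nabla_y\big[D(x,y)\omega_\delta(x-y)\big].
\]
As $\delta\to0$:
\begin{itemize}
\item[(i)] $D_\delta\to0$ in $L^p(\Omega'\times B_1)$;
\item[(ii)] $|P_\delta|+|P'_\delta|\le C_\omega\,g_\delta$, where $g_\delta\to g$ in $L^p(\Omega'\times B_1)$;
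\item[(iii)] $\int_{B_1}P_\delta\,dz\rightharpoonup0$ weakly in $L^p(\Omega')$, and $\int_{B_1}P'_\delta\,dz=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If the supremum is restricted to $j\le l$, we obtain bounded Sobolev functions whose gradients in $x$ and $y$ are bounded by $g(x)$ and $g(y)$. They increase to $D$, which therefore has the same properties. Integration along segments gives
\[
D_\delta(x,z)\le\delta\,\bar g_\delta(x,z),\qquad \bar g_\delta(x,z):=\int_0^1g(x-\tau\delta z)\,d\tau ,
\]
and $\bar g_\delta\to g$ in $L^p$. This proves (i). Since
\[
P_\delta=\omega\nabla_xD+\delta^{-1}D_\delta\nabla\omega,\qquad
P'_\delta=\omega\nabla_yD-\delta^{-1}D_\delta\nabla\omega ,
\]
we obtain (ii) with $g_\delta:=(g+g^\delta+\bar g_\delta)/3$. The integral of $P'_\delta$ is the integral in $y$ of the gradient of a compactly supported function, so it vanishes. Finally,
$\int P_\delta\,dz=\nabla_x\int D_\delta\,\omega\,dz$.
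This is bounded in $L^p$ by (ii), and it tends to zero in the sense of distributions by (i).
\end{proof}

\begin{lemma}\label{sign}
Let $u,v\in\mathcal X$ and $\chi_\delta:=\one_{\{u>v^\delta\}}$. Then $\chi_\delta\to\one_{\{u>v\}}$ in measure on the set of those $(t,x,z)\in\Omega'_T\times\supp\omega$ for which $u(t,x)\ne v(t,x)$ or $\nabla v(t,x)\in\Gamma_\omega$.
\end{lemma}

\begin{proof}
On $\{u\ne v\}$ this follows from $v^\delta\to v$. On $\{u=v\}$ we have
\[
\frac{u-v^\delta}{\delta}=\int_0^1\nabla v(t,x-\tau\delta z)\cdot z\,d\tau\longrightarrow\nabla v(t,x)\cdot z\quad\text{in }L^p,
\]
and the limit is strictly negative if $\nabla v\in\Gamma_\omega$ and $z\in\supp\omega$.
\end{proof}

\section{A contraction principle in $L^1$}

\begin{theorem}\label{main}
Let $a\colon\Omega_T\times\R\times\R^n\to\R^n$ be a Carath\'eodory function with $a(t,x,s,0)=0$. Assume that the following conditions hold for a.e.\ $(t,x,y)$, all $s,s'\in\R$ and all $\xi\ne\xi'$.
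\begin{itemize}
\item[(A1)] For some constants $0<\lambda\le\Lambda$,
\begin{align*}
\big(a(t,x,s,\xi)-a(t,x,s,\xi')\big)\cdot(\xi-\xi')&\ge\lambda(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|a(t,x,s,\xi)-a(t,x,s,\xi')|&\le\Lambda(|\xi|+|\xi'|)^{p-2}|\xi-\xi'| .
\end{align*}
\item[(A2)] For some nondecreasing function $\sigma$ with $\sigma(0+)=0$,
\[
|a(t,x,s,\xi)-a(t,x,s',\xi)|\le\sigma(|s-s'|)\,|\xi|^{p-1}.
\]
\item[(A3)] For some $g\in L^p_{\rm loc}(\Omega)$ and some $k_j\in W^{1,p}_{\rm loc}(\Omega)$, $j\in\mathbb N$, with $|\nabla k_j|\le g$,
\[
|a(t,x,s,\xi)-a(t,y,s,\xi)|\le\sup_j|k_j(x)-k_j(y)|^{1/2}\,|\xi|^{p-1}.
\]
\end{itemize}
Let $u,v$ be weak solutions of \eqref{eq} with right-hand sides $f,h\in L^1(\Omega_T)$, and set
\[
b:=\one_{\{u>v\}}(f-h)+\one_{\{u=v\}}(f-h)^+ .
\]
Then, for every $t\in[0,T]$,
\begin{equation}\label{contr}
\int_\Omega\big(u(t)-v(t)\big)^+\le\int_\Omega\big(u(0)-v(0)\big)^++\int_0^t\!\!\int_\Omega b .
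\end{equation}
In particular, a weak solution is determined by its right-hand side and its initial value.
\end{theorem}

\begin{remark}\label{rem}
Condition (A3) says that $a$ is a $\frac12$-H\"older function of a Sobolev map with values in a space of sequences. If the $k_j$ are multiples of the coordinate functions, it reduces to $\frac12$-H\"older continuity in $x$.

From (A1) we get $a\cdot\xi\ge\lambda|\xi|^p$ and $|a|\le\Lambda|\xi|^{p-1}$. Hence (A3) still holds with the right-hand side $D(x,y)^{1/2}|\xi|^{p-1}$, where $D$ is the bounded function of Lemma~\ref{weight} with $c=4\Lambda^2$.
\end{remark}

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Let $X:=a(t,x,u,\nabla u)$, $Y:=a(t,x,v,\nabla v)$ and $\chi:=\one_{\{u>v\}}$. Then $X,Y\in L^{p'}$, and $X=Y$ a.e.\ on $\{u=v\}$. The main task is to prove the Kato inequality
\begin{equation}\label{kato}
\mathcal T:=\partial_t(u-v)^+-\dv\big(\chi(X-Y)\big)-b\le0\qquad\text{in }\mathcal D'(\Omega_T).
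\end{equation}
Step 1 gives an inequality in the doubled variables. In Step 2 we concentrate it on the diagonal and obtain a bound for $\mathcal T$ which depends on the kernel. In Step 3 we vary the kernel and deduce \eqref{kato}. Step 4 deals with the boundary.

\step1
In this step $u,X,f$ are evaluated at $(t,x)$, and $v,Y,h$ at $(t,y)$. On $(0,T)\times\Omega\times\Omega$ consider
\[
W:=u-v,\qquad \mathbf F:=(X,-Y),\qquad \mathbf G:=(X-Y,\,X-Y).
\]
Since $X$ does not depend on $y$ and $Y$ does not depend on $x$, we have both
\begin{equation}\label{twolaws}
\partial_tW=\dv_{x,y}\mathbf F+f-h\qquad\text{and}\qquad\partial_tW=\dv_{x,y}\mathbf G+f-h .
\end{equation}
Put $m:=|\nabla u|+|\nabla v|$. Then
\[
\mathbf F\cdot\nabla W=X\cdot\nabla u+Y\cdot\nabla v\ge2^{1-p}\lambda\,m^p .
\]
On $\{0<W<\eps\}$ we add and subtract $a(t,x,u,\nabla v)$ and use (A1)--(A3). This gives
\begin{align*}
\mathbf G\cdot\nabla W&=(X-Y)\cdot(\nabla u-\nabla v)\\
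&\ge\lambda m^{p-2}|\nabla u-\nabla v|^2-\big(D^{1/2}+\sigma(\eps)\big)m^{p-1}|\nabla u-\nabla v|
\ge-\frac{D+\sigma(\eps)^2}{2\lambda}\,m^p ,
\end{align*}
where all terms are understood to vanish if $m=0$. Therefore, with $C_0:=2^{p-2}\lambda^{-2}$,
\begin{equation}\label{positive}
\mathbf G\cdot\nabla W+C_0\big(D+\sigma(\eps)^2\big)\,\mathbf F\cdot\nabla W\ge0\qquad\text{a.e.\ on }\{0<W<\eps\}.
\end{equation}
Let $\psi\ge0$ be smooth and compactly supported in $(0,T)\times\Omega\times\Omega$. We apply Lemma~\ref{local} to the first equation in \eqref{twolaws} with the test function $C_0(D+\sigma(\eps)^2)\psi$, and to the second with $\psi$. By \eqref{positive}, the sum of the two right-hand sides is nonpositive. Letting $\eps\to0$ in the left-hand sides, we obtain
\begin{equation}\label{doubled}
\int\Big\{-(1+C_0D)\big[W^+\partial_t\psi+\one_{\{W>0\}}(f-h)\psi\big]
+\one_{\{W>0\}}\big[\mathbf G\cdot\nabla\psi+C_0\,\mathbf F\cdot\nabla(D\psi)\big]\Big\}\le0 .
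\end{equation}

\step2
We claim that, for every kernel $\omega$,
\begin{equation}\label{defect}
\mathcal T\le C\,g\,|\nabla v|^{p-1}\,\one_{\{\nabla v\notin\Gamma_\omega\}},
\end{equation}
where $C$ may depend on $\omega$. Let $0\le\phi\in C_c^\infty(\Omega'_T)$ with $\Omega'\Subset\Omega$. In \eqref{doubled} we take $\psi=\phi(t,x)\omega_\delta(x-y)$ and substitute $y=x-\delta z$. With the notation of Section 3, the result is $I_\delta+C_0J_\delta\le0$, where
\begin{align*}
I_\delta&:=\int\Big\{-(1+C_0D_\delta)\big[(u-v^\delta)^+\partial_t\phi+\chi_\delta(f-h^\delta)\phi\big]
+\chi_\delta\big(X-Y^\delta+C_0D_\delta X\big)\cdot\nabla\phi\Big\}\,\omega ,\\
J_\delta&:=\int\phi\,\chi_\delta\,\big(X\cdot P_\delta-Y^\delta\cdot P'_\delta\big),
\end{align*}
and both integrals are over $\Omega'_T\times\supp\omega$.

The functions $D_\delta$ are uniformly bounded and tend to zero in measure, so the terms of $I_\delta$ which contain them vanish in the limit. On $\{u\neq v\}$ we have $\chi_\delta\to\chi$ in measure. On $\{u=v\}$ we have $X=Y$ and $\chi_\delta(f-h)\le(f-h)^+$. It follows that
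\[
\liminf_{\delta\to0}I_\delta\ge\langle\mathcal T,\phi\rangle .
\]

By Lemma~\ref{weight}(ii), replacing $Y^\delta$ with $Y$ changes $J_\delta$ by $o(1)$. Hence
\[
J_\delta=\int\phi\,\chi\,(X\cdot P_\delta-Y\cdot P'_\delta)
+\int\phi\,(\chi_\delta-\chi)\,(X\cdot P_\delta-Y\cdot P'_\delta)+o(1).
\]
The first integral tends to zero by Lemma~\ref{weight}(iii), since $\phi\chi X$ and $\phi\chi Y$ belong to $L^{p'}$ and do not depend on $z$. To estimate the second, let $E:=\{u=v,\ \nabla v\notin\Gamma_\omega\}$. Outside $E$, Lemma~\ref{sign} shows that $(\chi_\delta-\chi)X$ and $(\chi_\delta-\chi)Y$ tend to zero in $L^{p'}$, so this part vanishes in the limit. On $E$ we use Lemma~\ref{weight}(ii) and $|X|=|Y|\le\Lambda|\nabla v|^{p-1}$. We conclude that
\[
\limsup_{\delta\to0}|J_\delta|\le C\int_E\phi\,g\,|\nabla v|^{p-1}\,dx\,dt ,
\]
which proves \eqref{defect}.

\step3
The right-hand side of \eqref{defect} is locally integrable. Thus $\mathcal T$ is a Radon measure, and \eqref{defect} holds on relatively compact Borel sets. Choose $2n$ kernels supported in the balls of radius $1/(4\sqrt n)$ centred at the points $\pm e_i/2$. The corresponding cones $\Gamma_\omega$ cover $\R^n\setminus\{0\}$. Hence $\Omega_T$ can be split into $2n$ Borel sets, on each of which one of the bounds \eqref{defect} vanishes. This proves \eqref{kato}.

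\step4
Lemma~\ref{global}, with $l=1$ and $\eta'(s)=\max\{-k,\min\{s,k\}\}$, gives
\begin{equation}\label{level}
\int_{\{|u|<k\}}|\nabla u|^p+\int_{\{|v|<k\}}|\nabla v|^p\le Ck\qquad\text{for all }k>0 .
\end{equation}
Let $w:=(u-v)^+$ and $F:=\chi(X-Y)$, so that
\[
\partial_tw-\dv F\le b,\qquad\partial_tv-\dv Y=h .
\]
Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1=\zeta(0)$. For $0<\theta<\eps$ define, on $[0,\infty)\times\R$,
\[
\eta(w,v):=w-\gamma(v)R(w),\qquad\gamma(v):=\zeta(v/\eps)^2,\qquad R(w):=w-\widehat H_\theta(w).
\]
We have $0\le R\le\theta/2$, $|\gamma'|\le C\sqrt\gamma/\eps$ and $|\gamma''|\le C/\eps^2$. The derivatives
\[
\eta_w=1-\gamma(v)\big(1-H_\theta(w)\big)\in[0,1],\qquad\eta_v=-\gamma'(v)R(w)
\]
are bounded and Lipschitz continuous, and they vanish at the origin. Lemma~\ref{global} yields
\begin{equation}\label{bdry}
\int_\Omega\eta(w,v)\Big|_0^t+\int_0^t\!\!\int_\Omega Z\le\int_0^t\!\!\int_\Omega(b\,\eta_w+h\,\eta_v),
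\end{equation}
where
\[
Z:=\gamma H_\theta'(w)\,F\cdot\nabla w-\gamma'\big(1-H_\theta(w)\big)\big(F\cdot\nabla v+Y\cdot\nabla w\big)-\gamma''R\;Y\cdot\nabla v .
\]
The function $Z$ vanishes a.e.\ where $w=0$ or $|v|\ge\eps$. Where $w\ge\theta$ we have $Z\ge-C\theta\eps^{-2}|\nabla v|^p$.

It remains to consider the set $\{0<w<\theta,\ |v|<\eps\}$, on which $|u|<2\eps$. Put $m:=|\nabla u|+|\nabla v|$ and $\ell:=m^{(p-2)/2}|\nabla w|$. By (A1) and (A2),
\[
F\cdot\nabla w\ge\frac\lambda2\ell^2-C\sigma(\theta)^2m^p,\qquad
|F||\nabla v|+|Y||\nabla w|\le Cm^{p/2}\ell+\sigma(\theta)m^p .
\]
Young's inequality then gives
\[
Z\ge\frac{\lambda\gamma}{2\theta}\ell^2-\frac{C\sqrt\gamma}{\eps}m^{p/2}\ell
-C\Big(\frac{\sigma(\theta)^2}{\theta}+\frac{\sigma(\theta)}{\eps}+\frac{\theta}{\eps^2}\Big)m^p
\ge-C\Big(\frac{\sigma(\theta)^2}{\theta}+\frac\theta{\eps^2}\Big)m^p .
\]
Take $\theta=\kappa\eps$ with $0<\kappa<1$. By \eqref{level},
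\[
\int_0^t\!\!\int_\Omega Z\ge-C\big(\kappa^{-1}\sigma(\eps)^2+\kappa\big).
\]
Moreover $|\eta-w|\le\eps$ and $|\eta_v|\le C\kappa$. As $\eps\to0$ we have $\eta_w\to1$ on $\{w>0\}$, while on $\{w=0\}$ we have $b\ge0$ and so $b\eta_w\le b$. Letting first $\eps\to0$ and then $\kappa\to0$ in \eqref{bdry}, we obtain \eqref{contr}.
\qed

\bigskip
The stationary problem and the model equations are covered by the following corollaries.

\begin{corollary}\label{corell}
Let $a$ be as in Theorem~\ref{main} and independent of $t$, and let $\mu>0$. If $u,v\in W^{1,p}_0(\Omega)$ solve $\mu u-\dv a(x,u,\nabla u)=f$ with right-hand sides $f,h\in L^1(\Omega)$ respectively, then
\[
\mu\int_\Omega(u-v)^+\le\int_\Omega(f-h)^+ .
\]
\end{corollary}

\begin{proof}
Apply \eqref{contr} to $u$ and $v$, regarded as stationary solutions of \eqref{eq} with right-hand sides $f-\mu u$ and $h-\mu v$.
\end{proof}

\begin{corollary}
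Let $A$ be a bounded, uniformly elliptic Carath\'eodory matrix, not necessarily symmetric, such that $|A(t,x,s)-A(t,x,s')|\le\sigma(|s-s'|)$ with $\sigma$ as in {\rm(A2)}. Assume one of the two conditions \eqref{two}, the gradient being a weak gradient. Then Theorem~\ref{main} applies to \eqref{par}, and Corollary~\ref{corell} applies to \eqref{ell}.
\end{corollary}

\begin{proof}
Take $p=2$ and $a=A(t,x,s)\xi$. In view of Remark~\ref{rem}, we only have to deduce (A3) from the second condition in \eqref{two}. Among the entries of the matrices $A(t,\cdot,s)$, choose a sequence $(\tilde k_j)$ which is dense in that family for the $L^1$ norm. For fixed $(t,s)$, passing to a.e.\ convergent subsequences, we get
\[
|A(t,x,s)-A(t,y,s)|^2\le2\|A\|_\infty|A(t,x,s)-A(t,y,s)|\le C\sup_j|\tilde k_j(x)-\tilde k_j(y)|
\]
for a.e.\ $(x,y)$. Fubini's theorem and the continuity in $s$ give (A3) with $k_j=C\tilde k_j$.
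\end{proof}

\section{A counterexample with H\"older coefficients}

From now on $p=2$. For $\xi\ne0$ and $\pi\in\R^n$ consider the symmetric matrix
\[
\mathcal M(\xi,\pi):=\frac{\pi\otimes\xi+\xi\otimes\pi}{|\xi|^2}-\frac{(\pi\cdot\xi)\,\xi\otimes\xi}{|\xi|^4},
\qquad\text{which satisfies}\qquad\mathcal M(\xi,\pi)\xi=\pi .
\]
Both of our examples use the following family of squares. Let $Q:=[-1,1]^2$, let $N\ge3$ be an integer, and put $L:=N^2$, $r:=1/(2N)$. Divide $Q$ into $L$ equal squares with centres $a_j$, and let $S_j(x):=a_j+rx$. The squares $S_j(Q)$ are at distance at least $2r$ from each other and at least $r$ from $\partial Q$. For a word $I=(j_1,\dots,j_k)$ of length $|I|=k\ge0$ we write $S_I:=S_{j_1}\circ\dots\circ S_{j_k}$.

\begin{lemma}\label{whitney}
Let $n\ge2$ and $0<\alpha<\frac12$. There are a nonzero $w\in C^2_c(\R^n)$ and a field $G\in C^{0,\alpha}(\R^n;\R^n)$ such that
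\[
\dv G=w,\qquad|G|+|\nabla w|\le C|w|^\alpha .
\]
\end{lemma}

\begin{proof}
We first take $n=2$, and we fix $N$ so large that $12\,r^{1-2\alpha}<1$.

\step1
We construct two disjoint trees. Above each row of squares $S_j(Q)$, at distance $r/2$, draw a horizontal segment which starts on the line $x_1=-1+r/2$ and ends above the centre of the last square. Join it by vertical segments to the points $S_j(e_2)$ of its row. Join the left ends of the horizontal segments by a vertical one, and join the uppermost horizontal segment vertically to $e_2$. Call the resulting set $K^+$, and let $K^-:=\{-x:x\in K^+\}$. These are disjoint, compact, connected subsets of $Q$, and
\[
K^\pm\cap\partial Q=\{\pm e_2\},\qquad K^\pm\cap S_j(Q)=\{S_j(\pm e_2)\}.
\]
Consequently, for some $\kappa\in(0,1)$, the set $K^\pm$ is at distance at least $\kappa$ from $K^\mp$, from every $S_j(K^\mp)$, and from every $S_I(Q)$ with $|I|=2$.

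Let $U^\pm\supset K^\pm$ be a finite union of open discs of radius $\kappa/3$ centred on $K^\pm$. If neither of two words $I,J$ extends the other, then $S_I(U^+\cup U^-)$ and $S_J(U^+\cup U^-)$ have disjoint closures, because of the gaps between the squares. If one of them extends the other, then $S_I(U^+)\cap S_J(U^-)=\emptyset$ by the choice of $\kappa$. Thus
\begin{equation}\label{disj}
\bigcup_IS_I(U^+)\ \cap\ \bigcup_JS_J(U^-)=\emptyset .
\end{equation}

\step2
Let $\varphi^\pm$ be the sum, over the discs forming $U^\pm$, of the bumps $(\kappa^2/9-|x-x_0|^2)_+^3$, where $x_0$ is the centre. We normalize $\varphi^\pm$ to have integral one, and we define the probability densities
\[
\mu_k^\pm:=L^{-k}r^{-2k}\sum_{|I|=k}\varphi^\pm\circ S_I^{-1}=4^k\sum_{|I|=k}\varphi^\pm\circ S_I^{-1}.
\]
We claim that there are Lipschitz fields $V^\pm$ with
\[
\dv V^\pm=\mu_0^\pm-\mu_1^\pm,\qquad|V^\pm|\le C(\mu_0^\pm+\mu_1^\pm).
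\]
Indeed, subtract from each bump occurring in $\mu_0^\pm$ or $\mu_1^\pm$ a smooth radial function with the same integral, compactly supported in the same open disc. The difference is the divergence of a radial Lipschitz field which vanishes outside the disc. Since the bump is radially decreasing, this field is bounded by a multiple of the bump. What is left of $\mu_0^\pm-\mu_1^\pm$ is a smooth function of mean zero, compactly supported in the connected open set $\{\mu_0^\pm+\mu_1^\pm>0\}$. It is therefore the divergence of a smooth field compactly supported in that set, and the claim follows.

\step3
Put
\[
\nu_k:=\mu_k^+-\mu_k^-,\qquad E_k:=(4r)^k\sum_{|I|=k}(V^+-V^-)\circ S_I^{-1}.
\]
By Steps 1 and 2,
\begin{gather*}
\dv E_k=\nu_k-\nu_{k+1},\qquad|E_k|\le Cr^k(|\nu_k|+|\nu_{k+1}|),\\
\|\mu_k^\pm\|_\infty\le C4^k,\qquad\|\mu_k^\pm\|_{C^2}\le C(4r^{-2})^k,\qquad\|E_k\|_{C^{0,\alpha}}\le C(4r^{1-\alpha})^k .
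\end{gather*}
Moreover $\nu_k\to0$ in the sense of distributions, since $\mu_k^+$ and $\mu_k^-$ both place the mass $L^{-k}$ within distance $Cr^k$ of each point $S_I(0)$, $|I|=k$. With $\tau:=r^2/8$, define
\[
w_\pm:=\sum_{k\ge0}\tau^k\mu_k^\pm,\qquad w:=w_+-w_-,\qquad G:=\sum_{k\ge0}\tau^k\sum_{l\ge k}E_l .
\]
The series converge in $C^2$ and in $C^{0,\alpha}$ respectively, and $\dv G=\sum_k\tau^k\nu_k=w$.

By \eqref{disj} we have $|w|=w_++w_-\ge\tau^k|\nu_k|$. Hence
\[
r^k|\nu_k|\le Cr^k4^{k(1-\alpha)}\big(\tau^{-k}|w|\big)^\alpha\le C\big(12\,r^{1-2\alpha}\big)^k|w|^\alpha ,
\]
and summation gives $|G|\le C|w|^\alpha$. The functions $w_\pm$ are nonnegative and have bounded second derivatives, so $|\nabla w_\pm|\le Cw_\pm^{1/2}$. Thus $|\nabla w|\le C|w|^{1/2}\le C|w|^\alpha$.

If $n>2$, we multiply $w_\pm$ and $G$ by a nonnegative cut-off function of $(x_3,\dots,x_n)$, and we take the remaining components of $G$ equal to zero.
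\end{proof}

\begin{theorem}\label{holder}
Let $n\ge2$ and $0<\alpha<\frac12$. There are $f\in C_c^\infty(\Omega)$ and a symmetric matrix $A(x,s)$, arbitrarily close to the identity in $C^{0,\alpha}(\R^n\times\R)$, such that \eqref{ell} has two distinct solutions in $C^2_c(\Omega)$.

Likewise, there are $f\in C_c^\infty(\Omega)$ and a symmetric matrix $A(t,x,s)$, arbitrarily close to the identity in $C^{0,\alpha}([0,T]\times\R^n\times\R)$, such that \eqref{par} has two distinct weak solutions of class $C^2$ with the same initial value in $C_c^\infty(\Omega)$.
\end{theorem}

\begin{proof}
After a translation and a dilation, the pair $(w,G)$ of Lemma~\ref{whitney} is supported in $\Omega$. Choose $v\in C_c^\infty(\Omega)$ with $v=x_1$ near $\supp w$. For small $\eps>0$ let
\[
u:=v+\eps w,\qquad M:=\mathcal M\big(\nabla u,\ \eps(G-\nabla w)\big),
\]
with $M:=0$ outside $\supp w$. Since $|\nabla u|\ge\frac12$ near $\supp w$, we have
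\begin{equation}\label{Mbound}
\|M\|_{C^{0,\alpha}}\le C\eps,\qquad|M|\le C\eps^{1-\alpha}|u-v|^\alpha .
\end{equation}
On the union of the graphs of $u$ and $v$ define
\[
A(x,v(x)):=\mathrm{Id},\qquad A(x,u(x)):=\mathrm{Id}+M(x).
\]
By \eqref{Mbound} the definition is consistent, and
\[
|A(x,u(x))-A(y,v(y))|\le C\eps^{1-\alpha}\big(|u(x)-v(y)|+|x-y|\big)^\alpha .
\]
So the $C^{0,\alpha}$ norm of $A-\mathrm{Id}$ on this union is at most $C\eps^{1-\alpha}$. A real H\"older function on a subset of Euclidean space extends to the whole space with the same seminorm \cite{Mc} and, after truncation, with the same supremum. We extend the entries of $A-\mathrm{Id}$ in this way, preserving symmetry. Since
\[
A(x,v)\nabla v=\nabla v,\qquad A(x,u)\nabla u=\nabla v+\eps G ,
\]
both $u$ and $v$ solve \eqref{ell} with $f:=v-\Delta v$.

For \eqref{par} take $u:=v+\eps t^2w$ and $M:=\mathcal M\big(\nabla u,\eps(2tG-t^2\nabla w)\big)$. The bounds \eqref{Mbound} hold on $[0,T]\times\R^n$, because $t\le Ct^{2\alpha}$, and we construct $A$ as before. Now $A(t,x,u)\nabla u=\nabla v+2\eps tG$. Hence $u$ and $v$ solve \eqref{par} with $f:=-\Delta v$ and with initial value $v$.
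\end{proof}

\section{A counterexample with $BV$ coefficients}

In the last example the coefficients have bounded variation in $x$, with no jump or Cantor part, and their derivatives are dominated by a function independent of $u$.

\begin{theorem}\label{sobolev}
Let $n\ge2$, $1\le q<2$ and $0<\beta<\frac12$. There are a smooth bounded domain $\Omega\subset\R^n$, functions $f\in C(\overline\Omega)$ and $g\in L^q(\Omega)$, and a bounded, symmetric, uniformly elliptic matrix $A(x,s)$ with the following properties:
\begin{itemize}
\item[(i)] $|A(x,s)-A(x,s')|\le C|s-s'|^\beta$;
\item[(ii)] $A(\cdot,s)\in W^{1,q}(\Omega)$ and $|\nabla_xA(\cdot,s)|\le g$ for every $s\in\R$;
\item[(iii)] equation \eqref{ell} has two distinct solutions in $H^1_0(\Omega)\cap C(\overline\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
In Steps 1--4 we work in the disc $B_4\subset\R^2$, with the equation
\begin{equation}\label{weighted}
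\varpi u-\dv\big(A(x,u)\nabla u\big)=f,\qquad\varpi(x):=(x_1+5)^{n-2}.
\end{equation}
For $n=2$ this is \eqref{ell}. Step 5 treats $n\ge3$ by rotation. The symbols $\lesssim$ and $\approx$ denote bounds with constants independent of $x$ and $s$.

\step1
We construct a Cantor set and the first solution. Fix $N$ so large that
$1-\frac{\log(2N)}{2\log N}>\beta$.
For a small $\vartheta>0$ define $c$ and $d$ by $r=\vartheta^c$ and $L=\vartheta^{-d}$. Then $c<d<2c$ and $d-c>\beta d$, and $d\to0$ as $\vartheta\to0$. We can therefore fix $\vartheta$, and then an exponent $e$, such that
\begin{equation}\label{exponents}
c<d<2c,\qquad d<e<1,\qquad\beta e\le d-c,\qquad q(1+e-d)<2-d .
\end{equation}
Divide the segment $[-1,1]\times\{0\}$ into $L$ equal parts with midpoints $b_j$, and let $R_j(x):=b_j+\vartheta x$. Since $L\vartheta<1$, the squares $R_j(Q)$ are disjoint and lie in the interior of $Q$. The Cantor set
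\[
K:=\bigcap_k\bigcup_{|I|=k}R_I(Q)
\]
is contained in the axis $\{x_2=0\}$. Let $\Sigma:=Q\setminus\bigcup_jR_j(Q)$. The sets $R_I(\Sigma)$ form a partition of $Q\setminus K$, and $\dist(\cdot,K)\approx\vartheta^{|I|}$ on $R_I(\Sigma)$.

Symmetrizing and cutting off the regularized distance \cite[Ch.~VI, Theorem~2]{St}, we obtain $\rho\in C^\infty(\R^2\setminus K)$, even in $x_2$ and equal to $1$ outside $Q$, with
\[
\rho\approx\dist(\cdot,K),\qquad|D^j\rho|\lesssim\rho^{1-j}\qquad\text{in }B_4 .
\]
Summing over the sets $R_I(\Sigma)$, we see that
\begin{equation}\label{integr}
\rho^{-m}\in L^1(B_4)\qquad\text{for }m<2-d .
\end{equation}
Almost every horizontal or vertical line misses $K$. Hence a bounded function which is locally Lipschitz off $K$, with gradient in $L^m$, belongs to $W^{1,m}$. We use this fact without further mention.

Choose an orientation preserving diffeomorphism $\Phi_0$ of $\R^2$ which is the identity outside a compact subset of the interior of $Q$, and which equals $S_j\circ R_j^{-1}$ near each $R_j(Q)$. It can be obtained by composing flows of compactly supported vector fields which shrink the squares, translate them one at a time, and dilate them. Define
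\[
\Phi:=S_I\circ\Phi_0\circ R_I^{-1}\ \text{ on }R_I(\Sigma),\qquad\Phi(x):=x\ \text{ outside }Q .
\]
Adjacent formulas agree near $\partial R_I(Q)$, so $\Phi$ is smooth off $K$. It extends continuously to $K$, because $\Phi(R_I(Q)\setminus K)\subset S_I(Q)$. By scaling, both singular values of $D\Phi$ are $\approx\rho^{c-1}$, and $|D^2\Phi|\lesssim\rho^{c-2}$. As $d<2c$, \eqref{integr} gives $\Phi\in H^1(B_4)$. The matrix
\[
A_0:=(\det D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-T}
\]
is bounded, symmetric and uniformly elliptic. It is the identity outside $Q$, and $|\nabla A_0|\lesssim\rho^{-1}$. Writing $\Phi=(\Phi^1,\Phi^2)$, we have $A_0\nabla\Phi^1=(\partial_2\Phi^2,-\partial_1\Phi^2)$, which is divergence free.

Let $v:=\zeta\Phi^1$, where $\zeta\in C_c^\infty(B_4)$ equals $1$ on $B_3$. Then $v\in H^1_0(B_4)$, the function
\[
f:=\varpi v-\dv(A_0\nabla v)=\varpi v-\Delta(\zeta x_1)
\]
is continuous, and
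\begin{equation}\label{vest}
|\nabla v|\approx\rho^{c-1},\qquad|D^2v|\lesssim\rho^{c-2}\qquad\text{in }B_3 .
\end{equation}

\step2
We construct the difference of the two solutions. Choose a nonzero smooth function $h$, supported in $Q$, odd in $x_2$ and nonnegative for $x_2>0$. Let $w_0$ solve
\[
\varpi w_0-\Delta w_0=h\ \text{ in }B_4,\qquad w_0=0\ \text{ on }\partial B_4 .
\]
Then $w_0$ is smooth and odd in $x_2$. The strong maximum principle and Hopf's lemma in the upper half disc give $w_0/x_2\approx1$ in $B_3$. Put $w:=\rho^{e-1}w_0$, with $w:=0$ on $K$. Since $|x_2|\lesssim\rho$,
\begin{equation}\label{west}
|w|\approx|x_2|\,\rho^{e-1},\qquad|D^jw|\lesssim\rho^{e-j}\quad(j=1,2)\qquad\text{in }B_3 .
\end{equation}
In particular $w\in H^1_0(B_4)\cap C(\overline{B_4})$. Define
\[
V:=\nabla w_0-A_0\nabla w+e_2\int_{-\infty}^{x_2}\big[\varpi(w-w_0)+h\big](x_1,\tau)\,d\tau .
\]
The integrand is odd in $\tau$ and supported in $Q$, so $V$ is supported in $Q$. The integral is a Lipschitz function, because $|\nabla w(x_1,\tau)|\lesssim|\tau|^{e-1}$. Therefore $V$ is locally Lipschitz off $K$, and
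\begin{equation}\label{Vest}
\dv(A_0\nabla w+V)=\varpi w,\qquad|V|\lesssim\rho^{e-1},\qquad|DV|\lesssim\rho^{e-2}.
\end{equation}

\step3
We modify $V$ so that it crosses the axis only through $K$. More precisely, we find a field $G$, supported in $B_2$ and locally Lipschitz off $K$, such that
\begin{equation}\label{Gest}
\dv G=\dv V,\qquad|G|\lesssim|x_2|\,\rho^{d-2},\qquad|DG|\lesssim\rho^{d-2}.
\end{equation}
Identify the axis with $\R$. Since $e>d$, the integral of $\rho^{e-1}$ over the part of the axis contained in a square $R_I(Q)$, $|I|=k$, is at most $C\sum_{l\ge k}L^{l-k}\vartheta^{le}\le C\vartheta^{ke}$. An interval $J\subset[-1,1]$ with $2\vartheta^{k+1}<|J|\le2\vartheta^k$ meets at most two such squares, and $\rho\gtrsim\vartheta^k$ on the rest of $J$. Hence
\[
\int_J|V(\tau,0)|\,d\tau\le C|J|^e .
\]
Let $\mathfrak c$ be the distribution function of the probability measure on $K$ which gives mass $L^{-|I|}$ to each $R_I(Q)$. The same count shows that $\mathfrak c$ is $d$-H\"older continuous. For $i=1,2$ set
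\[
\gamma_i(x_1):=\int_{-\infty}^{x_1}V_i(\tau,0)\,d\tau-\mathfrak c(x_1)\int_\R V_i(\tau,0)\,d\tau .
\]
These functions are $d$-H\"older continuous and supported in $[-1,1]$, and $\gamma_i'=V_i(\cdot,0)$ off $K$.

Take an even $\varphi\in C_c^\infty(-\frac12,\frac12)$ with integral one, and $\zeta_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Define
\begin{gather*}
\psi(x):=\zeta_0(x_2)\int_\R\big[\gamma_2(x_1+x_2z)\,\varphi(z)+\gamma_1(x_1+x_2z)\,\varphi'(z)\big]\,dz,\\
G:=V+(\partial_2\psi,-\partial_1\psi).
\end{gather*}
Both are supported in $B_2$. We claim that $|D^j\psi|\lesssim\rho^{d-j}$ for $j=1,2$.

If $|x_2|\le\dist(x_1,K)$, then the points $x_1+x_2z$ are at distance $\approx\rho(x)$ from $K$. In this case we differentiate $\gamma_i$ and use \eqref{Vest} together with $e>d$. Otherwise $|x_2|\approx\rho(x)$. We then write the integral as a convolution at scale $|x_2|$ and differentiate the kernels. The differentiated kernels have mean zero, so the H\"older continuity of $\gamma_i$ gives the bound $|x_2|^{d-j}$. This proves the claim.

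It follows that $\psi\in H^1$, so $\dv G=\dv V$. It also follows that $|G|\lesssim\rho^{d-1}$ and $|DG|\lesssim\rho^{d-2}$. At the points of the axis outside $K$ we have $\partial_1\psi=V_2$ and $\partial_2\psi=-V_1$, because $\int\varphi'=\int z\varphi=0$ and $\int z\varphi'=-1$. Thus $G=0$ at these points. Integrating $DG$ vertically when $|x_2|\le\dist(x_1,K)$, and using $|x_2|\approx\rho$ otherwise, we complete the proof of \eqref{Gest}.

\step4
Let $u:=v+\eps w$ and $M:=\mathcal M(\nabla u,\eps G)$, with $M:=0$ outside $B_2$. For small $\eps>0$, \eqref{vest} and \eqref{west} show that $|\nabla u|\approx\rho^{c-1}$ and $|D^2u|\lesssim\rho^{c-2}$ in $B_3$, uniformly in $\eps$. By \eqref{Gest},
\begin{equation}\label{Mest}
|M|\le C\eps\,\frac{|x_2|}{\rho}\,\rho^{d-c},\qquad|\nabla M|\le C\eps\,\rho^{d-c-1}.
\end{equation}
Since $d>c$, we can fix $\eps$ so that $|M|$ is at most half the ellipticity constant of $A_0$. Define
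\[
A(x,s):=A_0(x)+H_1\Big(\frac{s-v(x)}{\eps w(x)}\Big)M(x),
\]
where the last term is zero if $w(x)=0$, and $A:=\mathrm{Id}$ for $x\in K$. This matrix is bounded, symmetric and uniformly elliptic, and
\[
A(x,v)\nabla v=A_0\nabla v,\qquad A(x,u)\nabla u=A_0\nabla v+\eps(A_0\nabla w+G)\qquad\text{a.e.}
\]
By \eqref{Vest} and \eqref{Gest}, the distinct functions $u$ and $v$ both solve \eqref{weighted}.

From \eqref{west}, \eqref{Mest} and $\beta e\le d-c$ we get $|M|\lesssim|w|^\beta$. Since $|H_1(\tau)-H_1(\tau')|\le|\tau-\tau'|^\beta$, this proves (i).

The derivative of $H_1$ vanishes outside $[0,1]$. Therefore, in $B_3$ and off the axis,
\[
|\nabla_xA(x,s)|\lesssim|\nabla A_0|+|\nabla M|+\frac{|M|}{|w|}\big(|\nabla v|+|\nabla w|\big)
\lesssim\rho^{-1}+\rho^{d-c-e}\rho^{c-1}\lesssim\rho^{-(1+e-d)} .
\]
Outside $B_2$ the matrix $A$ is the identity. By \eqref{Mest}, $A(\cdot,s)$ is continuous across the axis away from $K$, so it is locally Lipschitz off $K$. The function $g:=C\rho^{-(1+e-d)}$ belongs to $L^q$ by \eqref{exponents} and \eqref{integr}. This proves (ii).

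\step5
Let $n\ge3$. For $(y,x_2)\in\R^{n-1}\times\R$ put $x:=(|y|-5,x_2)$, and let $\Omega$ be the set where $x\in B_4$. We regard $u$ and $v$ as functions on $\Omega$. Let $\widetilde A$ act as $A/\varpi$ on the plane spanned by $(y/|y|,0)$ and $e_n$, and as the identity on the orthogonal complement. The volume element is $\varpi\,dx$ times the surface measure of $S^{n-2}$. Hence \eqref{weighted} shows that $u$ and $v$ solve \eqref{ell} with the matrix $\widetilde A$ and the right-hand side $f/\varpi$. Properties (i) and (ii) are preserved, since $1<|y|<9$ in $\Omega$.
\end{proof}

\begin{remark}
The restriction $n\ge2$ is necessary. On an interval, \eqref{ell} has at most one solution as soon as $A$ is uniformly continuous in $s$, with no regularity in $x$. Indeed, let $u,v$ be solutions. The fluxes $X:=A(x,u)u'$ and $Y:=A(x,v)v'$ are continuous up to the boundary, and
\[
(u-v)'=\frac{X-Y}{A(x,u)}+O\big(\sigma(|u-v|)\big).
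\]
On a component of $\{u>v\}$ this forces $X-Y\ge0$ at the left endpoint and $X-Y\le0$ at the right one. That contradicts $(X-Y)'=u-v>0$.
\end{remark}

\end{document}
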